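\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qpn}{\QQ_{p,n}}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\Hh}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\Hloc}{\Hh^1_{\mathrm{loc}}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\vp}{\varphi}
\newcommand{\bz}{\mathbf z}
\newcommand{\bm}{\mathbf m}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\image}{Im}
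\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The plus and minus main conjecture for CM forms]
{The plus and minus main conjecture for CM modular forms via Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lei's plus and minus main conjecture for CM modular
forms at supersingular primes. The two-variable main conjecture says that an
elliptic unit is the vector of maximal minors of a $d\times(d+1)$ matrix, and
in this form it specialises at once to the cyclotomic tower. The proof is
integral, treats every tame character, and needs no condition on the
coefficient field or the class number.
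\end{abstract}

\maketitle

\section{Introduction}

At a supersingular prime, the $p$-adic $L$-functions of a modular form are
unbounded and its Selmer group over the cyclotomic tower is not cotorsion.
When $a_p=0$, Pollack \cite{Pol} extracted two bounded functions $L_p^\pm$. For
elliptic curves, Kobayashi \cite{Kob} found two cotorsion Selmer groups to
match them, and Pollack and Rubin \cite{PoR} proved the resulting main
conjecture in the CM case. Lei \cite{Lei} carried both the formulation and the
CM theorem over to higher weight. The purpose of this paper is to give a
simpler proof of that theorem.

Let $f=\sum a_nq^n$ be a newform of weight $k\ge2$ on $\Gamma_0(N)$ with complex
multiplication by an imaginary quadratic field $K$, and let $p\nmid 2N$ be a
prime inert in $K$. Every form treated in \cite[\S7]{Lei} is of this kind, by
Lemma~\ref{scope}. Put $k_\infty=\QQ(\mu_{p^\infty})$ and write
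$\Gal(k_\infty/\QQ)=\Delta\times\Gamma$, with $\Delta$ finite and $\Gamma$
topologically generated by $\gamma$. Let $\chi$ be the cyclotomic character and
$u=\chi(\gamma)$. Let $\OO$ be the ring of $p$-adic coefficients, $\varpi$ a
uniformiser and $\Lambda=\OO[[\Gamma]]$. We fix a character $\delta$ of $\Delta$
and set
\[
\nu^-=1,\qquad
\nu^+=\prod_{\substack{0\le r\le k-2\\ \chi^r|_\Delta\ne\delta}}(\gamma-u^r).
\]
We write $L_p^\pm$, $\col^\pm$ and $X^\pm$ for the $\delta$-components of
Pollack's functions, of the Coleman maps and of the dual Selmer groups
$\Sel_p^\pm(f/k_\infty)^\vee$. As in \cite[\S7]{Lei}, the realisations of $f$
are identified with those induced from its Hecke character; this fixes the
lattice and the period (see Remark~\ref{period}). Let $s^\pm$ be the largest
integer such that $\image(\col^\pm)\subset\varpi^{s^\pm}\Lambda$.

\begin{theorem}\label{main}
The $\Lambda$-module $X^\pm$ is finitely generated and torsion, and
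\[
\Char_\Lambda(X^\pm)
=\Char_\Lambda\bigl(\image(\col^\pm)/\Lambda L_p^\pm\bigr)
=\bigl(\varpi^{-s^\pm}L_p^\pm/\nu^\pm\bigr).
\]
\end{theorem}

The first equality is the main conjecture of \cite[\S6.4]{Lei}. The theorem of
\cite[\S7.4]{Lei} is the case where $\delta=1$, $f$ has rational coefficients
and $K$ has class number one (Corollary~\ref{rational}). It is printed there
without the factor $\nu^+$, which for $\delta=1$ is trivial only when $k=2$.
For $k\ge4$ the factor cannot be dropped. Its omission comes from the
description of $\image(\col^+)$ in \cite[\S5]{Lei}, to which
\cite[Appendix~A]{HL} is an erratum.

Two approaches to such results are available. Lei follows Pollack and Rubin:
he expresses the Selmer groups through class field theory and then quotes their
descent theorem \cite[Theorem~6.3]{PoR}. This is also the method of the recent
work \cite{FL}. Alternatively, one can pass through Kato's main conjecture,
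using the comparison of Beilinson--Kato elements with elliptic units and the
descent in \cite[\S15]{Kato}. Equalities are obtained in this way, with $p$
inverted, in \cite{HP} and \cite{BT}.

We quote neither descent. Over the $\Zp^2$-extension of $K$, the relevant
$H^1$ and $H^2$ are the kernel and cokernel of one $d\times(d+1)$ matrix. By
Cramer's rule, the two-variable main conjecture says that the elliptic unit is,
up to a unit, the vector of maximal minors of this matrix. We set one variable
equal to zero and read Cramer's rule backwards. That is the whole descent, and
it proves torsionness at the same time. Locally, we obtain the kernels and
images of $\col^\pm$ by evaluating at characters, with no integral computation
at finite level. Since bounded functions can be compared on a single critical
twist, elliptic units give $L_p^\pm$ directly.

Besides Pollack's construction and standard Galois cohomology, we use four
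theorems: the properties of Perrin-Riou's regulator, the two-variable main
conjecture for $K$, Kato's reciprocity law for elliptic units and, in weight
two, Rohrlich's non-vanishing theorem. The proof in \cite{Lei} relies on all
four as well. We do not need Beilinson--Kato elements or any theorem about
them, Perrin-Riou's theorem on universal norms, the reduction of crystalline
representations, the freeness of the module of elliptic units, or any control
theorem.

The individual devices have precedents. Descent by base change of determinants
goes back to Kato \cite{Kato93}, and is applied to elliptic units in \cite{JLK}
and \cite{BF}. The vector of minors is a primitive basic element in the sense
of Burns and Sano \cite{BS}, and Kataoka and Sano \cite[\S3]{KS} state main
conjectures in these terms. The construction of $\col^\pm$ by division is
Lei's. Reading their images off a determinant is the method of \cite{LLZ} and
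\cite{HL}, and the use of the Poitou--Tate sequence is Kobayashi's. Our
contribution is to combine these into a direct proof. No result of \cite{Lei}
or \cite{PoR} is assumed.

Section~\ref{background} sets up notation. The Coleman maps are constructed in
Section~\ref{construction}, and their kernels and images are found in
Section~\ref{kerim}. Section~\ref{selmer} relates them to the Selmer groups.
Elliptic units enter in Section~\ref{CM}, where we prove Theorem~\ref{main}.

\section{Background}\label{background}

\subsection{Cyclotomic extensions and power series}

Fix embeddings of $\bar\QQ$ into $\CC$ and $\bar\QQ_p$, and let
$\zeta_{p^n}=e^{2\pi i/p^n}$. For $0\le n\le\infty$, let $k_n$, $K_n$ and $\Qpn$
be obtained by adjoining $\mu_{p^n}$ to $\QQ$, $K$ and $\Qp$. All three
extensions have the same Galois group $G_n$. A finite order character $\theta$
of $G_\infty$ has a conductor $p^{n(\theta)}$ and a Gauss sum
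$\tau(\theta)=\sum_{\sigma\in G_n}\theta(\sigma)\zeta_{p^n}^\sigma$, where
$n=n(\theta)$. We put
\[
\Theta^\pm=\{1\}\cup\{\theta:(-1)^{n(\theta)}=\pm1\}.
\]

Let $E/\Qp$ be a finite extension with ring of integers $\OO$. Enlarging $\OO$
is faithfully flat and commutes with our constructions, so we take $E$ as large
as is convenient. We identify $\Lambda$ with the $\delta$-component of
$\OO[[G_\infty]]$. Pontryagin duals carry the contragredient action.

Let $\HH$ be the ring of power series in $\gamma-1$ over $E$ which converge on
the open unit disc. Its bounded elements form the principal ideal domain
$\Lambda_E=\Lambda[1/p]$, and a non-zero element of $\Lambda_E$ has finitely
many zeros. We call $(r,\theta)$ a \emph{critical pair} if $0\le r\le k-2$,
$\theta$ has finite order and $\chi^r\theta|_\Delta=\delta$. For $h\in\HH$, we
then write $\chi^r\theta(h)$ for the value of $h$ at $\gamma=u^r\theta(\gamma)$.
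For each $r$ and each sign, there are infinitely many critical pairs with
$\theta\in\Theta^\pm$.

\subsection{Modular forms}

We work throughout under the following condition.
\begin{itemize}
\item \textbf{Assumption}: $f$ is a newform of weight $k\ge2$, level $N$ and
trivial character with CM by $K$, and $p\nmid2N$ is inert in $K$.
\end{itemize}
Thus $k$ is even, the $a_n$ are real, $a_p=0$, and $L(f,s)=L(\psi,s)$ for a
Hecke character $\psi$ of $K$ whose conductor $\ff$ divides $N$. The next lemma
shows that assumptions (1) and (3) of \cite{Lei} imply ours.

\begin{lemma}\label{scope}
Let $f$ be a newform of weight $k\ge2$ and character $\epsilon$, with rational
coefficients and CM by $K$. If $p\nmid N$ is inert in $K$ and no root of
$X^2+\epsilon(p)p^{k-1}$ lies in $p^\ZZ$, then $\epsilon=1$.
\end{lemma}

\begin{proof}
If $\ell\nmid N$ splits as $\fq\bar\fq$, then $a_\ell=\psi(\fq)+\psi(\bar\fq)$
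is non-zero, because the two summands generate different ideals. Since
$a_\ell=\epsilon(\ell)\bar a_\ell$, we get $\epsilon(\ell)=1$. So $\epsilon$ is
trivial or is the quadratic character of $K$. In the second case $k$ is odd and
$\epsilon(p)=-1$, so that $p^{(k-1)/2}\in p^\ZZ$ is a root.
\end{proof}

Let $F\subset E$ be the number field generated over $K$ by the values of
$\psi$. Attached to $\psi$ in \cite[\S15.8]{Kato} are two $F$-lines $V_F(\psi)$
and $S(\psi)$, a period map $\mathrm{per}:S(\psi)\to V_F(\psi)\otimes_F\CC$, and
an action of $G_K$ on $V(\psi)=V_F(\psi)\otimes_FE$. The Artin symbol
$\sigma_\fa$ of an ideal $\fa$ prime to $p\ff$ acts by $\psi(\fa)^{-1}$. We have
$V_f=\Ind_K^\QQ V(\psi)$, and $S(\psi)\otimes_FE$ is
$\mathrm{Fil}^i\,\DD_{\mathrm{cris}}(V_f)$ for $1\le i\le k-1$. Choose bases $v$
of $V_F(\psi)$ and $\omega$ of $S(\psi)$, and define $\Omega\in\CC^\times$ by
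$\mathrm{per}(\omega)=\Omega v$.

Let $\rho_0$ be the character of $G_K$ on $V(\psi)(k-1)$, and identify
$(\OO v)(k-1)$ with $\OO(\rho_0)$. We put $\rho=\rho_0\delta^{-1}$ and
\[
T=\Ind_K^\QQ\OO(\rho_0),\qquad V=T\otimes_\OO E=V_f(k-1),\qquad
W=(E/\OO)(\chi\rho_0^{-1}).
\]
Then $V^*\cong V_f$. With $T_f=T^*$, the module defining the Selmer groups is
\[
A=V_f/T_f(1)=\Hom_\OO(T,E/\OO)(1)=\Ind_K^\QQ W.
\]

\begin{lemma}\label{nontrivial}
We have $\rho\not\equiv1\bmod\varpi$, and $H^0(K_{\infty,w},W)$ is finite for
every place $w\mid p\ff$ of $K_\infty$.
\end{lemma}

\begin{proof}
By class field theory, a unit $x$ of $K_p$ acts on $V(\psi)$ by $x^{\pm(k-1)}$,
and on $\mu_{p^\infty}$ through its norm. Taking $x=-1$ gives an element of the
decomposition group at $p$ which fixes $K_\infty$ and on which $\rho_0$ and
$\rho$ equal $-1$. This proves the first claim, and the second for $w\mid p$.
At a prime dividing $\ff$, the character $\rho_0$ is ramified and $K_\infty/K$
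is not, so $G_{K_{\infty,w}}$ again acts non-trivially on $W\cong E/\OO$.
\end{proof}

\subsection{$p$-adic $L$-functions}

Let $\Phi_m$ be the $p^m$th cyclotomic polynomial. Pollack's logarithms are
\[
\log^\pm=\prod_{r=0}^{k-2}\ \frac1p
\prod_{\substack{m\ge1\\(-1)^m=\pm1}}\frac{\Phi_m(u^{-r}\gamma)}{p}\in\HH.
\]
The zeros of $\log^\pm$ are simple. They are the points $\chi^r\theta$ for which
$(r,\theta)$ is critical, $n(\theta)\ge2$ and $\theta\notin\Theta^\pm$. Both
functions grow exactly like $\log_p^{(k-1)/2}$ \cite[Lemma~4.5]{Pol}, and
\begin{equation}\label{logs}
\log^+\log^-=p^{2-2k}\prod_{r=0}^{k-2}
\frac{\log_p(u^{-r}\gamma)}{u^{-r}\gamma-1}.
\end{equation}

For a root $\alpha$ of $X^2+p^{k-1}$, let $L_{p,\alpha}\in\HH$ be the
$\delta$-component of the $p$-adic $L$-function of Amice--V\'elu and Vishik
with period $\Omega$. We normalise it as in \cite[Theorem~16.2]{Kato}, shifted
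so that $\chi^r$ corresponds to $s=r+1$. Only the last critical twist will be
used: if $(k-2,\theta)$ is critical and $n=n(\theta)\ge1$, then
\begin{equation}\label{interpolation}
\chi^{k-2}\theta(L_{p,\alpha})
=\frac{(k-2)!\,p^{n(k-1)}}{\alpha^n\,\tau(\theta^{-1})}\cdot
\frac{L(f,\theta^{-1},k-1)}{\Omega}.
\end{equation}
By \cite[Theorem~5.1]{Pol}, there are $L_p^\pm\in\Lambda_E$ such that, for both
roots $\alpha$,
\begin{equation}\label{pollack}
L_{p,\alpha}=\log^+L_p^++\alpha\log^-L_p^-.
\end{equation}

\begin{remark}\label{period}
The exact power of $\varpi$ in Theorem~\ref{main} depends on using the same
vector $v$ for $T$ and for $\Omega$. This is the normalisation in which
\cite[\S7.3]{Lei} applies the reciprocity law to a generator of the elliptic
units. Periods taken from the cohomology of the modular curve differ from
$\Omega$ by non-zero algebraic factors \cite[Lemma~15.11]{Kato}, which could
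affect only the exponent of $\varpi$. The two normalisations are not
distinguished in \cite{Lei}, and we do not compute these factors.
\end{remark}

\section{Construction of the Coleman maps}\label{construction}

\subsection{Perrin-Riou's regulator}

Let $D=\DD_{\mathrm{cris}}(V)$. Its Frobenius satisfies $\vp^2=-p^{1-k}$, so no
eigenvalue lies in $p^\ZZ$. Using $(\zeta_{p^n})_n$, we identify the vector
spaces $\DD_{\mathrm{cris}}(V(j))$ with $D$. Then
$\mathrm{Fil}^0\,\DD_{\mathrm{cris}}(V(-r))=E\omega$ for $0\le r\le k-2$. By
weak admissibility, $E\omega$ is not stable under $\vp$. Hence $\omega$ and
$\vp^{-1}\omega$ form a basis of $D$.

Let $\Hloc$ be the $\delta$-component of $\varprojlim H^1(\Qpn,T)$. For
$\bz\in\Hloc$, let $z_{-r,n}$ be the image of its twist in $H^1(\Qpn,V(-r))$.
For a critical pair $(r,\theta)$, define $e_{r,\theta}(\bz)\in\bar\QQ_p$ by
\[
\sum_{\sigma\in G_n}\theta^{-1}(\sigma)\exp^*(z_{-r,n})^\sigma
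=e_{r,\theta}(\bz)\,\omega .
\]
This is independent of $n\ge n(\theta)$. For our $V$, whose Hodge--Tate weights
are $0$ and $k-1$, the general theory of crystalline representations gives the
following.

\begin{theorem}[Perrin-Riou, Colmez]\label{regulator}
The $\Lambda$-module $\Hloc$ is finitely generated, and $\Hloc[1/p]$ is free of
rank two over $\Lambda_E$. There is a $\Lambda$-linear map
$\LL:\Hloc\to\HH\otimes_ED$ with the following properties.
\begin{itemize}
\item[(a)] Each $\LL(\bz)$ is $O(\log_p^{(k-1)/2})$.
\item[(b)] If $(r,\theta)$ is critical and $n=n(\theta)$, then
\[
\chi^r\theta(\LL(\bz))=r!\,e_{r,\theta}(\bz)\cdot
\begin{cases}
p^{n(r+1)}\tau(\theta^{-1})^{-1}\vp^n\omega&\text{if }n\ge1,\\
(1-p^r\vp)(1-p^{-r-1}\vp^{-1})^{-1}\omega&\text{if }n=0.
\end{cases}
\]
\item[(c)] The determinant of $\LL$ is $\prod_{r=0}^{k-2}\log_p(u^{-r}\gamma)$,
up to a unit of $\Lambda_E$.
\end{itemize}
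\end{theorem}

\begin{proof}
The structure of $\Hloc$, the map and (a) are in \cite[\S\S3.2, 3.6]{PR94}. For
(b) in this form, see \cite[Appendix~B]{LZ}. Part (c) is Perrin-Riou's
conjecture $\delta(V)$, a consequence of the reciprocity law proved in
\cite[\S IX.4]{Col}.
\end{proof}

\subsection{The $\pm$-Coleman maps}

Write $\LL(\bz)=\LL^+(\bz)\,\omega+\LL^-(\bz)\,\vp^{-1}\omega$.

\begin{proposition}\label{coleman}
The maps $\col^\pm=\LL^\pm/\log^\pm$ take values in $\Lambda_E$. Moreover, let
$(r,\theta)$ be a critical pair.
\begin{itemize}
\item[(a)] If $\theta\in\Theta^\pm$, then $\chi^r\theta\circ\col^\pm$ is a
non-zero constant times $e_{r,\theta}$.
\item[(b)] If $n(\theta)=1$, then $\chi^r\theta\circ\col^+=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\vp^2=\alpha^{-2}=-p^{1-k}$, we have
\begin{equation}\label{parity}
\vp^n\omega=\alpha^{-n}\omega\quad(n\text{ even}),\qquad
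\vp^n\omega=\alpha^{-n-1}\vp^{-1}\omega\quad(n\text{ odd}),
\end{equation}
and
\[
(1-p^r\vp)(1-p^{-r-1}\vp^{-1})^{-1}\omega
=\frac{(1-p^{-1})\,\omega+(p^{-r-1}+p^{r+1-k})\,\vp^{-1}\omega}{1+p^{k-2r-3}}.
\]
By Theorem~\ref{regulator}(b), $\chi^r\theta\circ\LL^\pm$ is therefore a
non-zero constant times $e_{r,\theta}$ if $\theta\in\Theta^\pm$, and is zero
otherwise. In particular $\LL^\pm(\bz)$ vanishes at every zero of $\log^\pm$,
so the quotient lies in $\HH$. The supremum norm on a closed disc is
multiplicative, so the quotient is bounded by Theorem~\ref{regulator}(a).
Finally, $\log^\pm$ does not vanish at the points in (a) and (b).
\end{proof}

These are the maps of \cite[\S3]{Lei}. Indeed, the vectors $\eta^+,\eta^-$ used
there form the basis dual to $\omega,\vp^{-1}\omega$, and a bounded function is
determined by its values at the critical pairs $(0,\theta)$ with
$\theta\in\Theta^\pm$.

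\section{Kernels and images of the Coleman maps}\label{kerim}

\subsection{The kernels}

Following \cite{Kob,Lei}, let $H^1_f(\Qpn,V_f(1))^\pm$ consist of the
$x\in H^1_f(\Qpn,V_f(1))$ such that
\[
\cor_{n/m+1}(x)\in H^1_f(\QQ_{p,m},V_f(1))
\quad\text{whenever }0\le m<n\text{ and }(-1)^m=\pm1 .
\]
Extend scalars and decompose $x$ under the characters $\theta$ of $G_n$. Up to
a non-zero factor, $\cor_{n/m+1}$ is the projection onto the components with
$n(\theta)\le m+1$. So the condition at $m$ says that the components with
$n(\theta)=m+1$ vanish. In other words, $H^1_f(\Qpn,V_f(1))^\pm$ is the sum of
the components with $\theta\in\Theta^\pm$. Let $H^1_f(\Qpn,A)^\pm$ be its image
in $H^1(\Qpn,A)$, and let $H^1_f(\QQ_{p,\infty},A)^\pm$ be the direct limit of
these images.

\begin{proposition}\label{kernel}
Under local Tate duality, the annihilator of $H^1_f(\QQ_{p,\infty},A)^\pm$ in
$\Hloc$ is $\ker(\col^\pm)$. Hence
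$\bigl(H^1_f(\QQ_{p,\infty},A)^\pm\bigr)^{\vee,\delta}\cong\image(\col^\pm)$.
\end{proposition}

\begin{proof}
A linear form on an $E$-vector space with values in $\OO$ is zero. So $\bz$
lies in the annihilator if and only if $z_{0,n}$ is orthogonal to
$H^1_f(\Qpn,V_f(1))^\pm$ for all $n$.

As $1$ is not an eigenvalue of Frobenius on $\DD_{\mathrm{cris}}(V_f(1))$, the
space $H^1_f(\Qpn,V_f(1))$ is the image of the Bloch--Kato exponential, whose
adjoint is $\exp^*$. Thus, if $\theta|_\Delta=\delta$, the class $z_{0,n}$ is
orthogonal to the $\theta^{-1}$-component exactly when $e_{0,\theta}(\bz)=0$.
For other $\theta$, orthogonality is automatic. The set $\Theta^\pm$ is stable
under inversion. By Proposition~\ref{coleman}(a), the condition on $\bz$ is
therefore that $\col^\pm(\bz)$ vanish at all critical pairs $(0,\theta)$ with
$\theta\in\Theta^\pm$. There are infinitely many, so this means
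$\col^\pm(\bz)=0$.
\end{proof}

\subsection{The images}

\begin{proposition}\label{image}
The image of $\col^\pm$ is a submodule of finite index in
$\varpi^{s^\pm}\nu^\pm\Lambda$.
\end{proposition}

\begin{proof}
Let $g^\pm$ generate the ideal $\image(\col^\pm)[1/p]$ of $\Lambda_E$. Then
$g^+g^-$ divides the determinant of $(\col^+,\col^-)$. By
Theorem~\ref{regulator}(c) and \eqref{logs}, this determinant is a unit times
the squarefree polynomial $\prod_{r=0}^{k-2}(\gamma-u^r)$.

Fix $r$. The point $\gamma=u^r$ is given by the unique critical pair
$(r,\theta)$ with $n(\theta)\le1$, and $\theta=1$ if and only if
$\chi^r|_\Delta=\delta$. If $e_{r,\theta}$ were identically zero, both $g^+$
and $g^-$ would vanish there by Proposition~\ref{coleman}, contradicting
squarefreeness. The same proposition now shows that $g^-$ does not vanish at
this point, and that $g^+$ vanishes there if and only if $\theta\ne1$. Hence
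$(g^\pm)=(\nu^\pm)$.

As $\nu^\pm$ is prime to $\varpi$, it follows that
$\varpi^{-s^\pm}(\nu^\pm)^{-1}\image(\col^\pm)$ is an ideal of $\Lambda$
contained in no prime of height one. Such an ideal has finite index.
\end{proof}

\section{$\pm$-Selmer groups}\label{selmer}

The group $\Sel_p^\pm(f/k_n)$ consists of the classes in $H^1(k_n,A)$ which lie
in $H^1_f(k_{n,w},A)$ at each $w\nmid p$ and in $H^1_f(\Qpn,A)^\pm$ at $p$. Its
direct limit over $n$ is $\Sel_p^\pm(f/k_\infty)$, and
$X^\pm=\Sel_p^\pm(f/k_\infty)^{\vee,\delta}$.

Let $\Sigma$ be the set of places of $K$ dividing $p\ff\infty$, and $K_\Sigma$
the maximal extension of $K$ unramified outside $\Sigma$. Let $\widetilde K$ be
the $\Zp^2$-extension of $K$. The ring $R=\OO[[\Gal(\widetilde K/K)]]$ is
regular local and has $\Lambda$ as a quotient. For $B=R$ or $\Lambda$, let
$B(\rho)$ denote $B$ with $g\in G_K$ acting by $\rho(g)[g]^{-1}$, where $[g]$
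is the image of $g$ in $B^\times$. Put
\[
\Hh^i_B=H^i(K_\Sigma/K,B(\rho)).
\]
By Shapiro's lemma, $\Hh^i_\Lambda$ is the $\delta$-component of
$\varprojlim H^i(K_\Sigma/K_n,\OO(\rho_0))$, and localisation at $p$ maps
$\Hh^1_\Lambda$ to $\Hloc$. In this way we apply $\col^\pm$ and $e_{r,\theta}$
to global classes.

\begin{proposition}\label{PT}
There is an exact sequence of $\Lambda$-modules
\[
\Hh^1_\Lambda\xrightarrow{\ \col^\pm\ }\image(\col^\pm)\longrightarrow X^\pm
\longrightarrow\Hh^2_\Lambda\longrightarrow C
\]
in which $C$ is finite.
\end{proposition}

\begin{proof}
At a finite place $w\nmid p$, the classes in $H^1_f$ are unramified. They
become trivial over $k_{\infty,w}$, because the absolute Galois group of its
residue field has order prime to $p$. By Shapiro's lemma,
$\Sel_p^\pm(f/k_\infty)$ is thus the group of classes in
$H^1(K_\Sigma/K_\infty,W)$ which vanish at the places above $\ff$ and lie in
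$H^1_f(\QQ_{p,\infty},A)^\pm$ at $p$.

Let $\mathcal S_n\subset H^1(K_\Sigma/K_n,W)$ be defined by the corresponding
conditions at level $n$. Poitou--Tate duality \cite[\S A.3]{PR95} gives an
exact sequence of compact groups
\begin{multline*}
H^1(K_\Sigma/K_n,\OO(\rho_0))\to\bigl(H^1_f(\Qpn,A)^\pm\bigr)^\vee
\to\mathcal S_n^\vee\\
\to H^2(K_\Sigma/K_n,\OO(\rho_0))\to\bigoplus_{w\mid p\ff}H^0(K_{n,w},W)^\vee .
\end{multline*}
Take inverse limits and $\delta$-components. The second term becomes
$\image(\col^\pm)$ by Proposition~\ref{kernel}. The last becomes finite by
Lemma~\ref{nontrivial}, since $K_\infty$ has finitely many places above $p\ff$.
\end{proof}

\section{The main conjecture for CM forms}\label{CM}

\subsection{Elliptic units}

Let $\GG$ be the Galois group over $K$ of the union of the ray class fields
$K(p^n\ff)$. Both $\chi$ and $\rho$ factor through $\GG$. For an ideal $\fa$
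prime to $6p\ff$, let $({}_\fa z_{p^n\ff})_n$ be the norm-compatible system of
elliptic units of \cite[\S15.5]{Kato}. By Kummer theory and Shapiro's lemma, it
is a class ${}_\fa z\in H^1(K_\Sigma/K,\OO[[\GG]](\chi))$. Kato's element
$z_{p^\infty\ff}$ is the fraction $(N\fa-\sigma_\fa)^{-1}{}_\fa z$, which does
not depend on $\fa$.

For $B=R$ or $\Lambda$, consider the ring homomorphism $\OO[[\GG]]\to B$ given
by $g\mapsto\chi\rho^{-1}(g)[g]$. It is a $G_K$-equivariant map
$\OO[[\GG]](\chi)\to B(\rho)$, and it sends $N\fa-\sigma_\fa$ to
\[
N\fa\cdot\bigl(1-\rho(\sigma_\fa)^{-1}[\sigma_\fa]\bigr).
\]
By Lemma~\ref{nontrivial}, we can choose $\fa$ with
$\rho(\sigma_\fa)\not\equiv1\bmod\varpi$, and this element is then a unit. So
$z_{p^\infty\ff}$ has an image $\bz_B\in\Hh^1_B$, and $\bz_R$ maps to
$\bz_\Lambda$.

\begin{theorem}[Rubin, Johnson-Leung--Kings]\label{twovariable}
The $R$-modules $\Hh^1_R/R\bz_R$ and $\Hh^2_R$ are torsion and have the same
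characteristic ideal.
\end{theorem}

\begin{proof}
This is the two-variable main conjecture of \cite{Rub}, in the form
\cite[Theorem~5.2]{JLK}, which holds for all $K$ and $p$. The elliptic units of
\cite{JLK} are matched with Kato's in \cite[\S4.1]{BF}. Our statement differs
from the one in \cite{JLK} in two inessential ways.

First, $\rho\chi^{-1}$ has finite order there. As $\GG$ is the product of a
finite group and $\Zp^2$, our $\rho\chi^{-1}$ is the product of a finite order
character, with conductor $\ff$ away from $p$, and a character of
$\Gal(\widetilde K/K)$. Twisting by the latter transports the whole statement
along an automorphism of $R$.

Second, only $p$ is inverted there. Removing a prime $\fq\mid\ff$ as well
changes the cohomology by subquotients of the invariants and coinvariants of
Frobenius on $H^1(I_\fq,\OO(\rho))\otimes_\OO R$, where $I_\fq$ is the inertia
group. The first factor is finite, since $\rho$ is ramified at $\fq$. These
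modules are therefore killed by a power of $\varpi$ and by
$[\mathrm{Frob}_\fq]^j-1$ for some $j\ge1$, so they are pseudo-null.
\end{proof}

\subsection{Reciprocity law}

\begin{theorem}[Kato]\label{reciprocity}
If $(k-2,\theta)$ is critical and $\theta\ne1$, then
\[
e_{k-2,\theta}(\bz_\Lambda)=L(f,\theta^{-1},k-1)/\Omega .
\]
\end{theorem}

\begin{proof}
Let $n=n(\theta)$, and let $x$ be the image of $z_{p^\infty\ff}\otimes v$ in
$H^1(K_n\otimes\Qp,V(\psi)(1))$. By \cite[Proposition~15.9]{Kato}, $\exp^*(x)$
lies in $S(\psi)\otimes_KK_n$ and
\[
\sum_{\sigma\in G_n}\theta^{-1}(\sigma)\,\mathrm{per}\bigl(\exp^*(x)^\sigma\bigr)
=L_{p\ff}(\bar\psi,\theta^{-1},k-1)\,v,
\]
where the subscript means that the Euler factors at $p\ff$ are omitted. Under
Shapiro's isomorphism with $H^1(\Qpn,V(2-k))$, the left side is
$e_{k-2,\theta}(\bz_\Lambda)\,\Omega v$. The $L$-value on the right is
$L(f,\theta^{-1},k-1)$, because the $a_n$ are real.
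\end{proof}

\begin{corollary}\label{zetaL}
We have $\col^\pm(\bz_\Lambda)=L_p^\pm\ne0$.
\end{corollary}

\begin{proof}
Let $\theta$ be as in Theorem~\ref{reciprocity}. By that theorem,
Theorem~\ref{regulator}(b) and \eqref{parity}, the value of
$\LL^+(\bz_\Lambda)+\alpha\LL^-(\bz_\Lambda)$ at $\chi^{k-2}\theta$ is the
right side of \eqref{interpolation}. This holds for both roots $\alpha$, so by
\eqref{pollack} the function $\log^\pm\cdot(\col^\pm(\bz_\Lambda)-L_p^\pm)$
vanishes at $\chi^{k-2}\theta$. Letting $\theta$ vary in $\Theta^\pm$, we see
that the bounded function $\col^\pm(\bz_\Lambda)-L_p^\pm$ has infinitely many
zeros. Hence it is zero.

By Proposition~\ref{coleman}(a), non-vanishing follows if
$L(f,\theta^{-1},k-1)\ne0$ for all but finitely many $\theta$. For $k\ge4$ this
is clear, since the Euler product converges absolutely at $k-1>(k+1)/2$. For
$k=2$ it is the theorem of Rohrlich \cite{Roh}.
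\end{proof}

\subsection{Descent}

For a $d\times(d+1)$ matrix $M$, let $\bm(M)$ be the column vector whose $i$th
entry is $(-1)^i$ times the determinant of $M$ with the $i$th column deleted.
An empty determinant is $1$. Cramer's rule gives $M\cdot\bm(M)=0$.

\begin{lemma}\label{cramer}
Let $B$ be a noetherian unique factorisation domain, $M:B^{d+1}\to B^d$ a
matrix and $z$ a non-zero element of $\ker M$. The following are equivalent.
\begin{itemize}
\item[(a)] $z\in B^\times\cdot\bm(M)$.
\item[(b)] The modules $\ker M/Bz$ and $\coker M$ are torsion and have the same
characteristic ideal.
\end{itemize}
When they hold, $\ker M$ is free of rank one.
\end{lemma}

\begin{proof}
Either condition forces $M$ to have rank $d$, so we assume this. Let $g$ be the
greatest common divisor of the entries of $\bm(M)$. The kernel of $M$ has rank
one and contains $\bm(M)/g$, whose entries have no common factor. So this
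vector is a basis of $\ker M$. Writing $z=h\cdot\bm(M)/g$, we get
$\Char_B(\ker M/Bz)=(h)$. The theory of elementary divisors, applied at each
prime of height one, gives $\Char_B(\coker M)=(g)$. Both conditions now say
that $(h)=(g)$.
\end{proof}

\begin{proposition}\label{descent}
The $\Lambda$-module $\Hh^1_\Lambda$ is free of rank one. The modules
$\Hh^1_\Lambda/\Lambda\bz_\Lambda$ and $\Hh^2_\Lambda$ are finitely generated
and torsion, and have the same characteristic ideal.
\end{proposition}

\begin{proof}
The complex $\mathbf R\Gamma(K_\Sigma/K,R(\rho))$ is perfect, and its formation
commutes with derived base change to $\Lambda$ and to $\OO/\varpi$
\cite[Proposition~1.6.5]{FK}. Since $R$ is local, we can represent it by a
complex of finite free modules whose differentials vanish modulo the maximal
ideal. The rank in degree $i$ is then
\[
h^i=\dim_{\OO/\varpi}H^i\bigl(K_\Sigma/K,(\OO/\varpi)(\rho)\bigr).
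\]
We have $h^0=0$ by Lemma~\ref{nontrivial}, and $h^i=0$ for $i>2$ by
cohomological dimension. As $K$ has a single infinite place, which is complex,
Tate's Euler characteristic formula gives $h^1=h^2+1$. So the complex is one
matrix $M:R^{d+1}\to R^d$, placed in degrees $1$ and $2$. If $\bar M$ is its
image over $\Lambda$, then
\[
\Hh^1_R=\ker M,\quad\Hh^2_R=\coker M,\qquad
\Hh^1_\Lambda=\ker\bar M,\quad\Hh^2_\Lambda=\coker\bar M,
\]
and the vector $\bz_\Lambda$ is the reduction of the vector $\bz_R$. Both are
non-zero by Corollary~\ref{zetaL}.

By Theorem~\ref{twovariable} and Lemma~\ref{cramer}, we have
$\bz_R\in R^\times\cdot\bm(M)$. Reducing this relation gives
$\bz_\Lambda\in\Lambda^\times\cdot\bm(\bar M)$. Now apply Lemma~\ref{cramer}
over $\Lambda$.
\end{proof}

\subsection{Proof of the main conjecture}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\Hh^1_\Lambda$ is free of rank one and
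$\col^\pm(\bz_\Lambda)=L_p^\pm\ne0$, the first map in Proposition~\ref{PT} is
injective. We obtain an exact sequence
\[
0\to\Hh^1_\Lambda/\Lambda\bz_\Lambda\to\image(\col^\pm)/\Lambda L_p^\pm
\to X^\pm\to\Hh^2_\Lambda\to C
\]
with $C$ finite. By Proposition~\ref{descent}, the first and fourth modules are
torsion with the same characteristic ideal. By Proposition~\ref{image}, the
second is torsion with characteristic ideal
$(\varpi^{-s^\pm}L_p^\pm/\nu^\pm)$. All three are finitely generated, and the
theorem follows from the multiplicativity of characteristic ideals.
\end{proof}

Finally, we recover the two statements of \cite[\S7.4]{Lei}. Let $f$ be as
there, take coefficients in $\Zp$ and let $\delta=1$. Write $\QQ_c$ and $K_c$
for the cyclotomic $\Zp$-extensions and $\OO_p$ for the ring of integers of
$K_p$. In this setting $A\cong K_p/\OO_p$, with $G_K$ acting $\OO_p$-linearly
and complex conjugation acting semilinearly. The $\pm$-Selmer groups over
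$\QQ_c$ and $K_c$ are defined by the same corestriction conditions as before.

\begin{corollary}\label{rational}
The element $p^{-s^\pm}L_p^\pm/\nu^\pm$ generates both
\[
\Char_{\Zp[[\Gamma]]}\bigl(\Sel_p^\pm(f/\QQ_c)^\vee\bigr)
\quad\text{and}\quad
\Char_{\OO_p[[\Gamma]]}\Hom_{\OO_p}\bigl(\Sel_p^\pm(f/K_c),K_p/\OO_p\bigr).
\]
\end{corollary}

\begin{proof}
The groups $\Delta$ and $\Gal(K/\QQ)$ have order prime to $p$, so
\[
\Sel_p^\pm(f/k_\infty)^\Delta=\Sel_p^\pm(f/\QQ_c)
=\Sel_p^\pm(f/K_c)^{\Gal(K/\QQ)}.
\]
The first claim is then Theorem~\ref{main}. The action of $\Gal(K/\QQ)$ on the
$\OO_p$-module $\Sel_p^\pm(f/K_c)$ is semilinear, and $\OO_p/\Zp$ is
unramified. Galois descent gives
$\Sel_p^\pm(f/K_c)=\OO_p\otimes_{\Zp}\Sel_p^\pm(f/\QQ_c)$, and the second claim
follows.
\end{proof}

\end{document}
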